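\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}\def\FF{\mathbb{F}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cH{\mathcal{H}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[Definite representations with extraneous factors]{Definite determinantal representations with extraneous factors}
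\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M12; Secondary 14J17, 14P10, 90C22}
\keywords{determinantal representations, real zero polynomials, nodal surfaces, spectrahedra}

\begin{document}
\begin{abstract}
A monic symmetric determinantal representation of a real polynomial $f$ is an identity
$f=\det(\one-\sum x_iA_i)$ with real symmetric matrices $A_i$. The size of the matrices may exceed the degree of $f$.

We prove Kummer's conjecture that, in three variables and in degree $d\ge3$, such a polynomial always defines a singular surface in $\P^3$. If the surface is nodal then it has at least
$\binom{d+1}{3}-\lfloor (d+1)^2/8\rfloor$ nodes, and this number is attained for every $d$.

Next we allow an arbitrary extraneous factor in the determinant, and show that for a smooth simple component the reduced degree of this factor grows at least linearly with $d$. As applications we find the least size of a linear matrix inequality for the unit ball in $\R^n$ and for the rigidly convex region of a smooth cubic surface.
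\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Setup}\label{Sec.Setup}
All varieties and sheaves are over $\C$. The coordinates on $\P^n$ are $(x_0,x)$, where $x=(x_1,\dots,x_n)$. We put $e=(1,0,\dots,0)$ and write $\one$ for the identity matrix.

Let $\cM=\sum_{i=0}^n x_i\cM_i$ be a pencil of real symmetric or complex Hermitian $r\times r$ matrices. It is called {\em definite} if $\cM(e)$ is positive definite. After a congruence a definite pencil takes the form
\begin{equation}\label{Eq.Monic}
\cM=x_0\one-A(x),\qquad A(x)=x_1A_1+\dots+x_nA_n,
\end{equation}
and we normalize it in this way unless stated otherwise.

Let $F$ be an irreducible factor of $\det\cM$, of degree $d$, and let $X=\{F=0\}\subset\P^n$. Write
\begin{equation}\label{Eq.Factors}
\det\cM=F^p\prod_jG_j^{p_j},\qquad G:=\prod_jG_j,\qquad g:=\deg G,
\end{equation}
where $F$ and the $G_j$ are distinct irreducible forms with value $1$ at $e$. We call $G$ the {\em reduced extraneous factor}. The component $X$ is {\em simple} if $p=1$.

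Extraneous factors arise in two ways.
\begin{itemize}
\item Suppose a polynomial $f$ of degree $d$ has a {\em monic} representation $f=\det(\one-A(x))$. Then $\det\cM$ is the homogenization of $f$ multiplied by $x_0^{r-d}$. Such an $f$ is a {\em real zero polynomial}: its restriction to any real line through the origin has only real roots.
\item Suppose a convex set with non-empty interior is given by a linear matrix inequality (LMI) $\cM(1,x)\succeq0$, i.e.\ it is a {\em spectrahedron}. One may take the pencil to be definite, see \S\ref{Sec.LMI}. Then the equation of the Zariski closure of the boundary divides $\det\cM$, usually as a proper factor.
\end{itemize}
The question of this paper is which extraneous factors are possible when $X$ is smooth or mildly singular. Singularities are always understood for the hypersurface defined by the given equation, so a multiple component is singular. A surface is {\em nodal} if all its singular points are ordinary double points. Smooth surfaces count as nodal.

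\subsection{Some history}\
\begin{itemize}
\item For $n=2$ no extraneous factor is needed. Every real zero polynomial of degree $d$ has a monic real symmetric representation of size $d$, \cite{HV}.
\item For $n=3$ the determinant of a symmetric $d\times d$ matrix of linear forms, $d\ge2$, defines a singular surface. The general such surface has $\binom{d+1}{3}$ nodes. For the relation to even sets of nodes see \cite{Catanese}, \cite{Beauville}.
\item If definiteness is dropped then the factor $x_0^{r-d}$ removes all restrictions. Every real polynomial is the determinant of a symmetric matrix of affine linear forms, \cite{HMV}.
\item In the definite case this factor still has an effect. For example, $1-x_1^2-\dots-x_n^2$ has a monic real symmetric representation of size $n+1$, and it defines a smooth quadric. On the other hand, there are real zero polynomials with no monic representation of any size, \cite{Branden}. Netzer and Thom \cite{NT} showed, by a count of parameters, that this is the typical situation when $n\ge3$ is fixed and $d$ is large, or $d\ge4$ is fixed and $n$ is large.
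\item Kummer \cite{Kummer} proved that a {\em cubic} polynomial in three variables with a monic real symmetric representation, of any size, defines a singular surface in $\P^3$. His proof uses the classification of linear spaces of matrices of rank at most three. At the end of that paper he conjectured that the statement holds in every degree $d\ge3$.
\item The same paper asks for the least size of an LMI describing a given spectrahedron. For the unit ball in $\R^n$ it shows that $n>2^k$ forces $r>2^k$. This determines the least size when $n=2^k+1$. For a region bounded by a smooth cubic surface it gives the bounds $5$ and $6$, and leaves the exact value open.
\item Recently Kummer and Netzer \cite{KN} proved that the hyperbolicity cone of every strictly hyperbolic polynomial is spectrahedral. Thus for a smooth hyperbolic hypersurface some extraneous factor always exists.
\end{itemize}

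\subsection{Results and plan of the paper}
The tools are collected in \S\ref{Sec.Prelim}. In \S\ref{Sec.Sheaf} we restrict the cokernel of $\cM$ to a simple component $X$. Without an extraneous factor this sheaf is self-dual. In general it is self-dual up to a divisor supported on $X\cap\{G=0\}$, and its direct image on the plane has slopes between $0$ and $g$. Neither property involves the size $r$. A comparison of Euler characteristics then gives a formula for the number of nodes at which the sheaf is not free, proposition \ref{Thm.Formula}.

\subsubsection{Monic representations} Our main result is proved in \S\ref{Sec.Monic}.

\smallskip\noindent{\bf Theorems \ref{Thm.Main} and \ref{Thm.Sharp}.} {\em Let $A_1,A_2,A_3$ be real symmetric matrices of any size, let $f=\det(\one-\sum x_iA_i)$ have degree $d\ge3$, and let $X\subset\P^3$ be defined by the homogenization of $f$. Then $X$ is singular. If $X$ is nodal then it has at least
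\[
\delta(d):=\binom{d+1}{3}-\left\lfloor\frac{(d+1)^2}{8}\right\rfloor
\]
nodes. For each $d$ there is such a nodal surface with exactly $\delta(d)$ nodes.}
\smallskip

The first statement is Kummer's conjecture. For $d=3,4,5,6$ one has $\delta(d)=2,7,16,29$, while the classical numbers $\binom{d+1}{3}$ are $4,10,20,35$. So larger matrices can remove only about $d^2/8$ of the roughly $d^3/6$ nodes. In $n$ variables it follows that the singular locus has dimension at least $n-3$, corollary \ref{Thm.Higher}.

\subsubsection{Arbitrary extraneous factors} In \S\ref{Sec.General} we show that powers of a form of low degree do not help either.

\smallskip\noindent{\bf Theorems \ref{Thm.General} and \ref{Thm.Factorial}.} {\em Let $X\subset\P^n$ be a smooth simple component, of degree $d\ge2$, of a definite real symmetric pencil. If $n=3$ then $g>2d/9$. If $n\ge4$ then $g\ge d-1$, also for Hermitian pencils. The last bound is attained for $n=4,5$ and every $d$.}

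\subsubsection{The size of linear matrix inequalities} In \S\ref{Sec.LMI} we answer the two questions on sizes mentioned above. Both arguments are short.

\smallskip\noindent{\bf Corollaries \ref{Thm.Ball} and \ref{Thm.Cubic}.} {\em For every $n\ge2$ the least size of a real symmetric LMI for the unit ball in $\R^n$ is $n$. For the rigidly convex region of a smooth cubic surface it is $5$.}

\section{Preliminaries and notations}\label{Sec.Prelim}
For a form $P(x_0,x)$ we write $P(A)$ for the matrix $P(A(x),x)$. Its entries are forms in $x$ of degree $\deg P$.

\subsection{The reduced determinant}
\begin{Lemma}\label{Thm.Reduced}
Let $\cM$ be a definite Hermitian pencil, with notations \eqref{Eq.Monic} and \eqref{Eq.Factors}.
\\1. The form $F$ is real, and the real points are Zariski dense in $X$.
\\2. $F(A)G(A)=0$.
\\3. The matrix $\cN:=FG\cdot\cM^{-1}$ has polynomial entries, of degree $d+g-1$.
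\end{Lemma}
\begin{proof}
For real $x$ the matrix $A(x)$ is diagonalizable, with real eigenvalues. These are the roots of $\det\cM(\cdot,x)$.

{\bf 1.} The monic polynomial $F(\cdot,x)$ has only real roots, so its coefficients are real. The real points of $X$ project onto $\P^{n-1}(\R)$, hence they are dense in the irreducible hypersurface $X$.

{\bf 2.} For real $x$ every eigenvalue of $A(x)$ is a root of $(FG)(\cdot,x)$. So $F(A)G(A)$ vanishes for real $x$, and therefore identically.

{\bf 3.} By part 2, $FG\cdot\one=(FG)(x_0,x)\one-(FG)(A,x)$. The right hand side is divisible by $x_0\one-A$.
\end{proof}
Statements of this type are known. Part 3 holds for any pencil whose corank at the general point of each component equals the multiplicity of that component, see \cite{KV}. For the definite case see also \cite[\S2]{Kummer}.

\subsection{Sheaves on a surface and their direct images}\label{Sec.Projection}
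Let $X=\{F=0\}\subset\P^3$ be a surface of degree $d$ with $e\notin X$. The projection from $e$,
\[
\pi:X\to\P^2,\qquad (x_0,x)\mapsto x,
\]
is finite and flat, and $\pi_*\cO_X=\bigoplus_{j=0}^{d-1}x_0^j\,\cO_{\P^2}(-j)$. Thus a coherent sheaf on $X$ is the same as a coherent sheaf $\cF$ on $\P^2$ together with a map $a:\cF\to\cF(1)$ satisfying $F(a,x)=0$. The map $a$ is the multiplication by $x_0$. For the use of this description in the theory of definite representations see \cite{KS}.

Suppose $X$ is normal, and let $H$ be the class of a plane section. We use the following standard facts.
\begin{itemize}
\item If $\cF$ is a vector bundle of rank $d$ then the corresponding sheaf on $X$ is Cohen--Macaulay of rank one. Hence it is $\cO_X(L)$ for a Weil divisor $L$.
\item A non-zero map $\cO_X(L_1)\to\cO_X(L_2)$ defines an effective divisor linearly equivalent to $L_2-L_1$. These divisors add under composition.
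\item The relative dualizing sheaf of $\pi$ is $\cO_X(d-4)\otimes\pi^*\cO_{\P^2}(3)=\cO_X(d-1)$. So duality for finite morphisms, \cite[exercises III.6.10, III.7.2]{Hartshorne}, gives
\begin{equation}\label{Eq.Duality}
\big(\pi_*\cO_X(L)\big)^*\cong\pi_*\cO_X\big((d-1)H-L\big),
\end{equation}
where $x_0$ acts on the left hand side by the transposed map.
\end{itemize}

\subsection{Riemann--Roch on nodal surfaces}
Let $X\subset\P^3$ be a nodal surface of degree $d$. It is normal, and $K_X=(d-4)H$. The local class group of a node has order at most two. Hence $2L$ is Cartier for every Weil divisor $L$, and intersection numbers are defined. Let $\nu(L)$ be the number of nodes at which $L$ is not Cartier. The next computation is familiar from the theory of even sets of nodes, cf.\ \cite{Catanese}.
\begin{Lemma}\label{Thm.RR}
$\displaystyle\chi(\cO_X(L))=\frac{d(d^2-4)}{24}+\frac{(2L-K_X)^2}{8}-\frac{\nu(L)}{4}$.
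\end{Lemma}
\begin{proof}
Let $\rho:\tilde X\to X$ be the minimal resolution. Let $C_1,\dots,C_{\nu(L)}$ be the $(-2)$-curves over the nodes at which $L$ is not Cartier. The divisor $\tilde L=\rho^*L-\frac12\sum C_i$ is integral, and it has degree $0$ or $1$ on each exceptional curve. So $\rho_*\cO_{\tilde X}(\tilde L)=\cO_X(L)$ and $R^1\rho_*\cO_{\tilde X}(\tilde L)=0$. Further, $K_{\tilde X}=\rho^*K_X$ and $\tilde L^2=L^2-\nu(L)/2$. Riemann--Roch on $\tilde X$ gives
\[
\chi(\cO_X(L))=\chi(\cO_X)+\frac{L(L-K_X)}{2}-\frac{\nu(L)}{4}.
\]
Now complete the square and use
\[
\chi(\cO_X)-\frac{K_X^2}{8}=\frac{d(d^2-6d+11)}{6}-\frac{d(d-4)^2}{8}=\frac{d(d^2-4)}{24}.\qedhere
\]
\end{proof}

\subsection{Vector bundles on the plane}
We regard $c_1$ and $\ch_2=c_1^2/2-c_2$ of a sheaf on $\P^2$ as numbers. For a bundle $\cU$ of rank $d$, Riemann--Roch reads
\begin{equation}\label{Eq.RR.Plane}
\chi(\cU(t))=\frac d2\Big(s^2-\frac14\Big)+c_1(\cU)s+\ch_2(\cU),\qquad s:=t+\frac32.
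\end{equation}
Bogomolov's inequality, \cite[theorem 3.4.1]{HL}, states that a slope semistable torsion free sheaf on $\P^2$, of rank $m$ and slope $\mu=c_1/m$, satisfies $\ch_2\le m\mu^2/2$.
\begin{Lemma}\label{Thm.ch2}
Let $\cU$ be a vector bundle on $\P^2$ which is generically generated by global sections and is a subsheaf of $\cO_{\P^2}(g)^{\oplus r}$. Then $\ch_2(\cU)\le g\,c_1(\cU)/2$.
\end{Lemma}
\begin{proof}
Let $m_i$ and $\mu_i$ be the ranks and the slopes of the factors of the Harder--Narasimhan filtration of $\cU$. The first factor is a subsheaf of the semistable bundle $\cO_{\P^2}(g)^{\oplus r}$, so all $\mu_i\le g$. The last factor is a torsion free sheaf, generically generated by sections, so all $\mu_i\ge0$. Hence
\[
\ch_2(\cU)\le\frac12\sum m_i\mu_i^2\le\frac g2\sum m_i\mu_i=\frac g2\,c_1(\cU).\qedhere
\]
\end{proof}

\subsection{From Hermitian pencils to real symmetric ones}
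Let $\FF$ be $\C$ or the quaternions $\HH$, and let $a=\dim_\R\FF$. For quaternionic Hermitian matrices, $\det$ denotes the Moore determinant. The usual real form of a Hermitian $d\times d$ matrix over $\FF$ has size $ad$. One can do slightly better.
\begin{Lemma}\label{Thm.Phase}
Let $\cH$ be a definite pencil of Hermitian $d\times d$ matrices over $\FF$, and let $\cH'$ be obtained by deleting its first row and column. There is a definite real symmetric pencil $\cM$ of size $a(d-1)+1$ which is positive semidefinite at the same real points as $\cH$, and
\[
\det\cM=\det\cH\cdot(\det\cH')^{a-1}.
\]
\end{Lemma}
\begin{proof}
Let $\cM$ be the matrix of the real quadratic form $w\mapsto w^*\cH w$ on the subspace $\R\oplus\FF^{d-1}\subset\FF^d$. Multiplying $w\in\FF^d$ on the right by a scalar of norm one does not change $w^*\cH w$. A suitable such scalar makes the first coordinate of $w$ real. This proves the statement on semidefiniteness.

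The block of $\cM$ corresponding to $\FF^{d-1}$ is the real form of $\cH'$, so its determinant is $(\det\cH')^a$. Its Schur complement in $\cM$ coincides with the Schur complement of $\cH'$ in $\cH$, which is $\det\cH/\det\cH'$.
\end{proof}

\section{The cokernel sheaf on a simple component}\label{Sec.Sheaf}
In this section $n=3$, the pencil $\cM=x_0\one-A(x)$ is real symmetric, and $X=\{F=0\}$ is a simple component of $\{\det\cM=0\}$. We write $\cO$ for $\cO_{\P^2}$.

\subsection{Self-duality up to a divisor}
Consider the sheaves on $\P^2$:
\begin{equation}\label{Eq.Bundles}
\begin{gathered}
\cV:=\Ker\big(F(A):\cO^{\oplus r}\to\cO(d)^{\oplus r}\big),\qquad
\cK:=\Ker\big(G(A):\cO^{\oplus r}\to\cO(g)^{\oplus r}\big),\\
\cU:=(\cO^{\oplus r}/\cK)^{**}.
\end{gathered}
\end{equation}
They are reflexive, hence locally free. The matrix $A$ commutes with $F(A)$ and $G(A)$, so it acts on each of them.

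\begin{Proposition}\label{Thm.Sheaf}
Suppose $X$ is normal.
\\1. The bundle $\cU$ has rank $d$. It is generated by global sections outside a finite set, and it is a subsheaf of $\cO(g)^{\oplus r}$.
\\2. $\cU=\pi_*\cO_X(L)$ for a Weil divisor $L$. The linear system $|L|$ is non-empty and has no fixed curve. On $X\setminus\{G=0\}$ the sheaf $\cO_X(L)$ is the cokernel of $\cM:\cO_{\P^3}(-1)^{\oplus r}\to\cO_{\P^3}^{\oplus r}$.
\\3. There is a Weil divisor $E$ on $X$ such that
\begin{equation}\label{Eq.Selfdual}
2L\sim(d-1)H+E,\qquad 0\le E\le\dv_X(G).
\end{equation}
\end{Proposition}
\begin{proof}
{\bf 1.} The polynomials $F,G\in\C(x)[x_0]$ are coprime, and $F(A)G(A)=0$ by lemma \ref{Thm.Reduced}. Therefore, over the field $\C(x)$,
\begin{equation}\label{Eq.Splitting}
\C(x)^r=\Ker F(A)\oplus\Ker G(A),\qquad \Ker F(A)=\operatorname{Im}G(A).
\end{equation}
As $F$ is a simple factor of the characteristic polynomial of $A$, the first summand has dimension $d$. So $\cU$ and $\cV$ have rank $d$. The torsion free sheaf $\cO^{\oplus r}/\cK$ coincides with its double dual outside a finite set. The matrix $G(A)$ embeds $\cO^{\oplus r}/\cK$ into the bundle $\cV(g)$, and this embedding extends to the double dual:
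\[
\alpha:\cU\hookrightarrow\cV(g)\subset\cO(g)^{\oplus r}.
\]

{\bf 2.} The image of $F(A)$ lies in $\cK(d)$, so $F(A)$ acts on $\cU$ by zero. By \S\ref{Sec.Projection}, $\cU=\pi_*\cO_X(L)$. By part 1 the sheaf $\cO_X(L)$ is generated by sections outside a finite set.

Let $\cE=\Coker\cM$. The graded module $\Coker(x_0\one-A)$ is $\C[x]^r$, with $x_0$ acting by $A$. So $\cE$ is the sheaf on the surface $\{FG=0\}$ that corresponds to the pair $(\cO^{\oplus r},A)$, and it is Cohen--Macaulay. The subsheaf $\cK$ corresponds to the sections of $\cE$ killed by $G$. Away from $\{G=0\}$ there are no such sections, and passing to the reflexive hull does not change $\cE$. Hence $\cO_X(L)=\cE$ there.

{\bf 3.} Identify $\cO^{\oplus r}$ with its dual by the standard bilinear form. Then $\cU^*=\cK^\perp\subset\cO^{\oplus r}$. Since $G(A)$ is symmetric, \eqref{Eq.Splitting} shows that $\cK^\perp$ and $\cV$ agree at the generic point. Both are saturated in $\cO^{\oplus r}$, so $\cU^*=\cV$. Since $A$ is symmetric, the transpose of its action on $\cU$ is its action on $\cV$. Thus, by \eqref{Eq.Duality}, the pair $(\cV,A)$ corresponds to $\cO_X((d-1)H-L)$.

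Let $\beta$ be the composition $\cV\subset\cO^{\oplus r}\to\cU$. The maps $\alpha$ and $\beta$ commute with $A$, and $\alpha\beta=G(A)|_{\cV}$. So they come from maps of sheaves on $X$,
\[
\cO_X\big((d-1)H-L\big)\xrightarrow{\ \beta\ }\cO_X(L)\xrightarrow{\ \alpha\ }\cO_X\big((d-1+g)H-L\big),
\]
whose composition is the multiplication by $G$. In particular both are non-zero. Let $E$ and $D$ be the divisors of $\beta$ and $\alpha$. They are effective, $E\sim2L-(d-1)H$, and $E+D=\dv_X(G)$.
\end{proof}

\subsection{Counting the nodes}
Put $k:=c_1(\cU)$.
\begin{Proposition}\label{Thm.Formula}
Suppose $X$ is nodal. Then $E$ is a Cartier divisor, $E\cdot H=2k$, and
\begin{equation}\label{Eq.Formula}
\nu(L)=\binom{d+1}{3}+\frac{E^2}{2}-4\ch_2(\cU).
\end{equation}
In particular
\begin{equation}\label{Eq.Inequality}
\nu(L)\ge\binom{d+1}{3}+\frac{E^2}{2}-2gk.
\end{equation}
\end{Proposition}
\begin{proof}
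As $2L$ is Cartier, so is $E$, by \eqref{Eq.Selfdual}. With $s=t+3/2$ one has $2(L+tH)-K_X\sim2sH+E$. Lemma \ref{Thm.RR} gives
\[
\chi\big(\cO_X(L+tH)\big)=\frac{d(d^2-4)}{24}+\frac{d}{2}s^2+\frac{E\cdot H}{2}s+\frac{E^2}{8}-\frac{\nu(L)}{4}.
\]
This equals $\chi(\cU(t))$ for all $t\in\Z$. Compare with \eqref{Eq.RR.Plane}. The coefficients of $s$ give $E\cdot H=2k$. The constant terms give
\[
\frac{\nu(L)}{4}=\frac{d(d^2-4)}{24}+\frac d8+\frac{E^2}{8}-\ch_2(\cU),
\]
which is \eqref{Eq.Formula}. Finally, $\ch_2(\cU)\le gk/2$ by lemma \ref{Thm.ch2} and part 1 of proposition \ref{Thm.Sheaf}.
\end{proof}

\begin{Example}
1. If there is no extraneous factor then $\cU=\cO^{\oplus d}$ and $E=0$. We recover the classical number $\nu(L)=\binom{d+1}{3}$.
\\2. Let $\cM$ be the pencil $\begin{pmatrix}x_0&x\\x^T&x_0\one_3\end{pmatrix}$, with $x$ written as a row. Its determinant is $x_0^2(x_0^2-x_1^2-x_2^2-x_3^2)$. Here $\cU=\cO\oplus\cO(1)$, and $E$ is the conic at infinity, so $E^2=2$. Formula \eqref{Eq.Formula} gives $\nu(L)=1+1-2=0$, as it must for a smooth quadric.
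\end{Example}

\section{Monic representations}\label{Sec.Monic}
\subsection{The lower bound}
\begin{Theorem}\label{Thm.Main}
Let $A_1,A_2,A_3$ be real symmetric $r\times r$ matrices, and let $f=\det(\one-\sum x_iA_i)$ have degree $d\ge1$. Let $X\subset\P^3$ be defined by the homogenization $F$ of $f$. If $X$ is nodal then it has at least
\[
\delta(d)=\binom{d+1}{3}-\left\lfloor\frac{(d+1)^2}{8}\right\rfloor
\]
nodes. In particular, $X$ is singular whenever $d\ge3$.
\end{Theorem}
\begin{proof}
A nodal surface in $\P^3$ is reduced and irreducible. As $\det\cM=x_0^{r-d}F$ and $x_0$ does not divide $F$, the surface $X$ is a simple component, and $G=x_0$ or $G=1$. So $g\le1$, and in both cases $E\le\dv_X(x_0)$.

The Cartier divisor $E$, if non-zero, is a subscheme of pure dimension one without embedded points, and it is contained in the plane $\{x_0=0\}$. So it is a plane curve, possibly reducible or non-reduced, of degree $E\cdot H=2k$. The adjunction formula, applied in the plane and on $X$, gives
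\[
2k(2k-3)=2p_a(E)-2=E^2+2k(d-4).
\]
Therefore
\begin{equation}\label{Eq.E2}
E^2=2k(2k+1-d).
\end{equation}
This also holds if $E=0$, since then $k=0$. Substitute into \eqref{Eq.Inequality}:
\[
\nu(L)\ge\binom{d+1}{3}-k(d+1-2k).
\]
The integer $k(d+1-2k)$ is at most $(d+1)^2/8$. Hence $X$ has at least $\nu(L)\ge\delta(d)$ nodes.

For $d\ge3$ one has $4d(d-1)>3(d+1)$, i.e.\ $\binom{d+1}{3}>(d+1)^2/8$. So $\delta(d)>0$, and $X$ cannot be smooth.
\end{proof}

\begin{Remark}
The reality of the $A_i$ was used only through the identity $F(A)G(A)=0$. So the theorem also holds for complex symmetric matrices whose general linear combination is diagonalizable. By the result of \cite{HMV} quoted in the introduction, the last assumption cannot be dropped.
\end{Remark}

\begin{Corollary}\label{Thm.Higher}
Let $n\ge3$ and $d\ge3$.
\\1. Let $f\in\R[x_1,\dots,x_n]$ have degree $d$ and a monic real symmetric representation of some size. Then the corresponding hypersurface $X\subset\P^n$ satisfies $\dim\Sing(X)\ge n-3$.
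\\2. Such polynomials are nowhere dense among the real zero polynomials of degree $d$ with $f(0)=1$.
\end{Corollary}
\begin{proof}
{\bf 1.} Suppose $\dim\Sing(X)\le n-4$. The projection $X\to\P^{n-1}$ from $e$ is finite, so a general plane in $\P^{n-1}$ misses the image of $\Sing(X)$. By Bertini's theorem the preimage of this plane is a smooth surface in a space $\P^3\ni e$. We can choose the plane to be real, and such that the restriction of $f$ to the corresponding subspace $\R^3\subset\R^n$ still has degree $d$. This contradicts theorem \ref{Thm.Main}.

{\bf 2.} By Nuij's theorem \cite{Nuij}, the real zero polynomials form the closure of an open set in the affine space of polynomials of degree at most $d$ with $f(0)=1$. The polynomials with singular $X$ lie in a proper algebraic subset of this space.
\end{proof}

\subsection{Surfaces with the least number of nodes}
\begin{Theorem}\label{Thm.Sharp}
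Let $2\le2k\le d$. There exists a polynomial of degree $d$ in three variables, with a monic real symmetric representation of size $d+2k$, whose surface is nodal and has exactly
\[
\binom{d+1}{3}-k(d+1-2k)
\]
nodes. For a suitable $k$ this number is $\delta(d)$.
\end{Theorem}
\begin{proof}
{\bf Step 1.} The construction. Put $l=d-2k$. Let $B_0=\one_k\otimes(x_1,x_2,x_3)$, a $k\times3k$ matrix, and let $B=B_0C$ with $C\in GL(3k,\R)$. Let $P$, $Q$, $R$ be matrices of real linear forms in $x_0,\dots,x_3$, of sizes $k\times k$, $k\times l$, $l\times l$, with $P$ and $R$ symmetric. Assume that $\begin{pmatrix}P&Q\\Q^T&R\end{pmatrix}$ is positive definite at $e$. Then
\[
\cM=\begin{pmatrix}x_0\one_{3k}&B^T&0\\B&P&Q\\0&Q^T&R\end{pmatrix}
\]
is a definite pencil of size $r=d+2k$. It is congruent to a pencil of the form \eqref{Eq.Monic}. The Schur complement of the first block gives
\[
\det\cM=x_0^{2k}F,\qquad F=\det\begin{pmatrix}T&x_0Q\\Q^T&R\end{pmatrix},\qquad T:=x_0P-BB^T.
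\]
Here $T$ is a symmetric matrix of quadratic forms, and $\deg F=d$.

The linear map $\Gamma\mapsto B_0\Gamma B_0^T$ sends the symmetric $3k\times3k$ matrices onto the symmetric $k\times k$ matrices of quadratic forms in $x$. The product $CC^T$ runs over all positive definite matrices. Hence the triples $(T,Q,R)$ obtained in this way fill a non-empty open set of real triples, and such a set is Zariski dense. So we may assume that $(T,Q,R)$ is general.

{\bf Step 2.} The affine part. In the chart $x_0=1$ the surface $X$ is defined by the determinant of the symmetric matrix $\begin{pmatrix}T&Q\\Q^T&R\end{pmatrix}$. By varying the triple one can add any constant symmetric matrix to it. So, for a general triple, the corresponding map from $\C^3$ to the symmetric matrices is transverse to all the strata of constant corank. The strata of corank $1,2,3$ have codimension $1,3,6$. Therefore $X$ is smooth at the points of corank one, there are finitely many points of corank two, and there are no points of higher corank.

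At a point of corank two the matrix is, in suitable analytic coordinates $u,v,w$, congruent to $\one\oplus\begin{pmatrix}u&v\\v&w\end{pmatrix}$. So this point is a node, and $\Coker\cM$ is not free there.

{\bf Step 3.} The plane at infinity. Expand the determinant in the block $x_0Q$:
\[
F\equiv\det T\cdot\det R-x_0\tr\big(\adj(T)\,Q\,\adj(R)\,Q^T\big)\pmod{x_0^2}.
\]
In the plane $\{x_0=0\}$ the curves $\{\det T=0\}$ and $\{\det R=0\}$ are smooth, by the argument of Step 2. They meet transversally, because $T$ and $R$ are independent and one of the curves can be moved by a general projective transformation. In particular $x_0$ does not divide $F$, and $X$ is smooth at the points of this plane that lie on only one of the curves.

At a common point both $T$ and $R$ have corank one. Let $\tau$ and $\sigma$ span their kernels. The differential of $\det T\cdot\det R$ vanishes there, and $\partial F/\partial x_0$ is a non-zero multiple of $(\tau^TQ\sigma)^2$. For general $Q$ this is non-zero at all the finitely many common points. So $X$ is smooth along the plane at infinity.

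{\bf Step 4.} The number of nodes. By Steps 2 and 3 and part 2 of proposition \ref{Thm.Sheaf}, the surface $X$ is nodal and has exactly $\nu(L)$ nodes. We compute $\cU$. Since $G=x_0$, the sheaf $\cK$ is the kernel of $\cM|_{x_0=0}$. The map $B:\cO^{\oplus3k}\to\cO(1)^{\oplus k}$ is surjective, and $R|_{x_0=0}$ is generically invertible. Hence $\cK=\Ker B\oplus0\oplus0$, and
\[
\cU\cong\cO(1)^{\oplus k}\oplus\cO^{\oplus(d-k)},\qquad c_1(\cU)=k,\qquad\ch_2(\cU)=\frac k2.
\]
Now \eqref{Eq.Formula} and \eqref{Eq.E2} give $\nu(L)=\binom{d+1}{3}-k(d+1-2k)$.

Finally, let $k$ be an integer nearest to $(d+1)/4$. Then $2\le2k\le d$, and
\[
\frac{(d+1)^2}{8}-k(d+1-2k)=2\Big(k-\frac{d+1}{4}\Big)^2\le\frac12.
\]
So $k(d+1-2k)=\lfloor(d+1)^2/8\rfloor$.
\end{proof}

\begin{Example}
For $d=3$ and $k=1$ we get the cubics $TR=x_0Q^2$, where $T$ is a quadratic form and $Q,R$ are linear. Their nodes are the two points $T=Q=R=0$. This agrees with the two singular points found in \cite[\S3]{Kummer}. For $d=2k$ we get the determinants of symmetric $k\times k$ matrices of quadratic forms, with $d(d^2-4)/6$ nodes.
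\end{Example}

\section{Arbitrary extraneous factors}\label{Sec.General}
We return to the general decomposition \eqref{Eq.Factors}. The bounds below do not depend on the multiplicities $p_j$.

\subsection{Surfaces}
\begin{Theorem}\label{Thm.General}
Let $X\subset\P^3$ be a nodal simple component, of degree $d\ge2$, of a definite real symmetric pencil. Then $X$ has at least
\[
\binom{d+1}{3}-\frac{gd(d-1+2g)}{2}
\]
nodes. In particular, if $X$ is smooth then $g>2d/9$.
\end{Theorem}
\begin{proof}
By proposition \ref{Thm.Sheaf}, some member of $|L|$ has no common component with $E$. Hence $L\cdot E\ge0$. By \eqref{Eq.Selfdual} this means
\[
E^2\ge-(d-1)H\cdot E=-2k(d-1).
\]
So \eqref{Eq.Inequality} gives $\nu(L)\ge\binom{d+1}{3}-k(d-1+2g)$. As $E\le\dv_X(G)$, we have $2k\le gd$. This proves the first statement.

If $X$ is smooth then $3g(d-1+2g)\ge d^2-1$. For $g\le2d/9$ the left hand side is at most $\frac{26}{27}d^2-\frac23d$, which is less than $d^2-1$.
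\end{proof}
\begin{Remark}
The linear order of growth is correct. A general definite complex Hermitian $d\times d$ pencil defines a smooth surface in $\P^3$, because the square matrices of corank at least two have codimension four. Lemma \ref{Thm.Phase} turns it into a real symmetric pencil with $g=d-1$. We do not know the best constant in place of $2/9$.
\end{Remark}

\subsection{Factorial hypersurfaces}
By Grothendieck's theorem, \cite[XI, 3.14]{SGA2}, a complete intersection local ring which is factorial in codimension at most three is factorial. In particular the ring $\C[x_0,\dots,x_n]/(F)$ is factorial if $n\ge4$ and $\dim\Sing(X)\le n-5$, where the empty set has dimension $-1$. In the factorial case no Euler characteristics are needed.
\begin{Theorem}\label{Thm.Factorial}
Let $X=\{F=0\}\subset\P^n$ be a simple component of a definite Hermitian pencil. If the ring $\C[x_0,\dots,x_n]/(F)$ is factorial then $g\ge d-1$. For $n=4,5$ and every $d\ge2$, equality holds for some real symmetric pencil with smooth $X$.
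\end{Theorem}
\begin{proof}
Let $\cN=FG\cdot\cM^{-1}$, as in lemma \ref{Thm.Reduced}. This matrix is not divisible by $F$. Otherwise $G\cdot\cM^{-1}$ would be polynomial, and $\det\cM$ would divide $G^r$.

Modulo $F$ one has $\cM\cN\equiv0\equiv\cN\cM$. Since $F$ is a simple factor, $\cM$ has corank one at the general point of $X$. So $\cN$ has rank one modulo $F$. Take a non-zero column of $\cN$ modulo $F$ and divide it by the greatest common divisor of its entries. By factoriality every column is a multiple of the resulting vector $v$, with a coefficient in the ring. Thus
\[
\cN\equiv vu^T\pmod F,\qquad\deg v+\deg u=d+g-1,
\]
where $u$ and $v$ are vectors of forms, non-zero modulo $F$.

The vector $\cM v$ is divisible by $F$. It is non-zero, because $\det\cM\ne0$. Hence $\deg v+1\ge d$. In the same way $u^T\cM$ gives $\deg u+1\ge d$. So $d+g-1\ge2d-2$.

For the last statement take a general definite quaternionic Hermitian $d\times d$ pencil $\cH$. Over $\C$ the Moore determinant becomes the Pfaffian of a skew-symmetric $2d\times2d$ matrix, whose singular locus has codimension six in the space of such matrices. So $F=\det\cH$ defines a smooth hypersurface for $n\le5$. The pencil of lemma \ref{Thm.Phase} has determinant $F\cdot(\det\cH')^3$. Thus $g\le d-1$, and equality follows from the first part.
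\end{proof}
\begin{Corollary}
Let $n\ge4$, and let $f$ be a polynomial of degree $d\ge3$ with a monic Hermitian representation of some size. Then $\dim\Sing(X)\ge n-4$.
\end{Corollary}
\begin{proof}
Otherwise $F$ is irreducible and its coordinate ring is factorial. Then theorem \ref{Thm.Factorial} gives $d-1\le g\le1$.
\end{proof}

\section{Applications to the size of linear matrix inequalities}\label{Sec.LMI}
Consider a spectrahedron $\{x\in\R^n:\cM(1,x)\succeq0\}$ that contains the origin in its interior. The kernel of $\cM(e)$ is then contained in the kernels of all the $\cM_i$, and can be split off, cf.\ \cite{HV}. So an LMI of least size is given by a definite pencil. Its determinant vanishes on the boundary of the spectrahedron.

\subsection{The dual variety and the unit ball}
Let $X^\vee$ denote the projective dual of $X$. Its dimension gives lower bounds for determinantal complexity, see \cite{LMR}. The following is a version of this bound for components of definite pencils.
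\begin{Proposition}\label{Thm.Dual}
Let $X$ be a component of multiplicity $p$ of a definite pencil of size $r$. Then $\dim X^\vee\le r-p$ if the pencil is real symmetric, and $\dim X^\vee\le2(r-p)$ if it is Hermitian.
\end{Proposition}
\begin{proof}
Let $U\subset\R^{n+1}$ be the set of points $(x_0,x)$ with $F=0$ at which $x_0$ is a simple root of $(FG)(\cdot,x)$. It is a smooth real hypersurface, Zariski dense in the cone over $X$ by lemma \ref{Thm.Reduced}. At a point of $U$ the number $x_0$ is an eigenvalue of $A(x)$ of multiplicity exactly $p$. So the kernels of $\cM$ form a smooth vector bundle of rank $p$ on $U$.

Let $v$ be a local section of this bundle. Differentiate the identity $v^*\cM v=0$ along $U$. As $\cM v=0$, we get $v^*\cM(y)v=0$ for every vector $y$ tangent to $U$. If $v\ne0$ then the linear form $q_v(y)=v^*\cM(y)v$ is non-zero, because $q_v(e)>0$. Hence it defines the tangent hyperplane.

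Fix a subspace $W$ of dimension $r-p+1$, in $\R^r$ or in $\C^r$ respectively. It meets each of the kernels non-trivially. So all the tangent hyperplanes to $U$ belong to the image of the semialgebraic map $[v]\mapsto[q_v]$, defined on the projective space of $W$. This space has real dimension $r-p$, respectively $2(r-p)$. The tangent hyperplanes to $U$ are Zariski dense in $X^\vee$, and the statement follows.
\end{proof}
\begin{Corollary}\label{Thm.Ball}
Let $n\ge2$. The least size of an LMI describing the unit ball in $\R^n$ is $n$ for real symmetric matrices, and $\lceil(n+1)/2\rceil$ for Hermitian matrices.
\end{Corollary}
\begin{proof}
The smooth quadric $X=\{x_0^2=\sum x_i^2\}$ is a component of $\{\det\cM=0\}$, and $\dim X^\vee=n-1$. So the lower bounds follow from proposition \ref{Thm.Dual}. They are attained by the well known inequality
\[
\begin{pmatrix}1+x_1&z\\z^*&(1-x_1)\one\end{pmatrix}\succeq0.
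\]
Here $z=(x_2,\dots,x_n)$ in the real case. In the Hermitian case $z=(x_2+ix_3,\ x_4+ix_5,\dots)$ is a row of length $\lceil(n-1)/2\rceil$.
\end{proof}

\subsection{Smooth cubic surfaces}
The {\em rigidly convex region} of a real zero polynomial $f$ with $f(0)=1$ is the closure of the connected component of $\{f>0\}$ that contains the origin. We use the following result of Buckley and Ko\v{s}ir \cite{BK}: a real zero cubic in three variables, whose projective surface is smooth, has a monic complex Hermitian representation of size three.
\begin{Corollary}\label{Thm.Cubic}
Let $f$ be a real zero cubic in three variables that defines a smooth surface in $\P^3$. The least size of a real symmetric LMI describing its rigidly convex region is five.
\end{Corollary}
\begin{proof}
The lower bound is due to Kummer \cite{Kummer}, and it is a case of theorem \ref{Thm.Main}. Indeed, a pencil of size at most four would have determinant $F$ or $F\ell$, where $\ell$ is a linear form with $\ell(e)=1$. In the second case take $\ell$ as the new coordinate $x_0$.

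For the upper bound, the Hermitian $3\times3$ representation of $f$ gives an LMI for the region. Lemma \ref{Thm.Phase}, with $a=2$ and $d=3$, replaces it by a real symmetric LMI of size five.
\end{proof}

\end{document}
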